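\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{indentfirst}

\title{Factorizable and non-factorizable Darboux--Laplace transformations on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\phi{\varphi}
\def\eps{\varepsilon}
\newcommand{\Ker}{\mathop{\rm Ker}\nolimits}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{remark}{\sc Remark}
\newtheorem{definition}{\sc Definition}

\begin{document}
\maketitle

\begin{abstract}
Darboux--Laplace transformations of second order hyperbolic difference operators are studied on the whole lattice, where the Laplace invariants and the coefficients of the transformation may have zeros. A transformation that is surjective on solutions is proved to be a product of nonsingular transformations of order at most one in two cases: if it satisfies a uniformity condition, whatever the Laplace invariants are, and if the Laplace series is infinite. New elementary transformations, called slidings, are shown to be necessary. The two hypotheses cannot be dropped simultaneously: for every $q\ge3$ there is a transformation of order $q$, bijective on solutions, that is not a product of transformations of smaller order.
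\end{abstract}

\section{Introduction}

Two linear operators $\cL$ and $\hat\cL$ are related by a {\it Darboux--Laplace transformation} if
\begin{equation}\label{dlt}
\hat\cL\circ\cD=\hat\cD\circ\cL
\end{equation}
for some operators $\cD$ and $\hat\cD$. In this case $\cD$ carries solutions of $\cL\psi=0$ to solutions of $\hat\cL\psi=0$. First-order transformations of hyperbolic difference operators give rise to the discrete Toda lattice~\cite{AS} and to transformations of quadrilateral lattices~\cite{DSM}. It is therefore natural to ask whether they generate all the others.

For the operators $\partial_x\partial_y+a\partial_x+b\partial_y+c$ with a sufficiently long Laplace series this was proved by Shemyakova~\cite{She}; transformations of more general differential operators were studied in~\cite{HSh}. Smirnov~\cite{Sm1} obtained the factorization theorem for semidiscrete and discrete operators with infinite Laplace series. His later paper~\cite{Sm2} deals with finite Laplace series, but concerns general solutions rather than factorization.

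The argument of~\cite{Sm1} is generic: each function that occurs in it is treated as vanishing either everywhere or nowhere. In the continuous case this can be arranged by passing to a smaller domain. On the lattice it is a real restriction. A Laplace invariant may vanish at a single point, and then the Laplace transformation is singular. The leading coefficient of $\cD$ may vanish along some lattice lines, and then $\cD$ need not be a product of classical transformations even if the Laplace series is infinite.

In this paper the purely discrete problem is treated without this restriction. We prove two factorization theorems, the first of which assumes nothing about the Laplace invariants. We also show that in general the answer is negative: no bound on the order of the factors is possible. Semidiscrete operators are not considered.

The results are stated in Section~\ref{sectres}. In Section~\ref{sectelem} operators and elementary transformations are described in terms of flags. The factorization theorems are proved in Sections~\ref{sectuni} and~\ref{sectinf}, and non-factorizable transformations are constructed in Section~\ref{sectprime}.

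\section{Classical transformations and main results}\label{sectres}

The ground field is $\mathbb R$ or $\mathbb C$. A difference operator is a finite sum $\sum\gamma_{ij}T_1^iT_2^j$, $i,j\in\Z$, where $\gamma_{ij}$ are arbitrary functions of $p=(n,m)\in\Z^2$ and $T_1,T_2$ are the shifts in $n$ and $m$. The operator
$$
\cL=T_1T_2+a_{n,m}T_1+b_{n,m}T_2+c_{n,m}
$$
is called {\it hyperbolic} if $a,b,c$ vanish nowhere. All transformations below, including the factors in a product, act between hyperbolic operators. Thus all our factorizations are nonsingular on the whole lattice.

As in~\cite{She,Sm1}, transformations are considered up to the equivalence $(\cD,\hat\cD)\sim(\cD+{\cal A}\cL,\hat\cD+\hat\cL{\cal A})$. The {\it order} is the least $\sigma+\tau$ such that the exponents $(i,j)$ of some operator equivalent to $\cD$ lie in a rectangle with sides $\sigma$ and $\tau$. Gauge transformations (multiplications by nowhere vanishing functions) and shifts $T_1^iT_2^j$ have order zero. Up to a shift, a transformation of order at most one has the form $\alpha T_i+\beta$.

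\begin{definition}\rm
A transformation is {\it nondegenerate} if $\cD$ maps $\Ker\cL$ onto $\Ker\hat\cL$. Put $\Phi=\Ker\cL\cap\Ker\cD$ and $Q(p,r)=p+[-r,r]^2$. A nondegenerate transformation is {\it uniform} if there exist $r$ and $R$ such that for every $p$:

i) a function from $\Phi$ that vanishes on $Q(p,r)$ is zero;

ii) if $\psi\in\Ker\cL$ and $\cD\psi=0$ on $Q(p,R)$, then $\psi$ coincides on $Q(p,r+1)$ with a function from $\Phi$.
\end{definition}

At each single point these conditions always hold for some $r$ and $R$, so only independence of $p$ is being required. Invertible transformations, nondegenerate doubly periodic transformations and the generic transformations of~\cite{Sm1} are uniform (Remark~\ref{remuni}).

There are two classical kinds of first-order transformations. The {\it Laplace transformations} $T_1+b_{n,m-1}$ and $T_2+a_{n-1,m}$ are defined when the respective {\it Laplace invariant}
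$$
I_1=\frac{c_{n,m}}{a_{n,m}b_{n,m-1}}-1,\qquad I_2=\frac{c_{n,m}}{a_{n-1,m}b_{n,m}}-1
$$
vanishes nowhere. The {\it Laplace series is infinite} if each of them can be iterated indefinitely. An {\it elementary Darboux transformation} is a nondegenerate transformation $T_i-(T_i\phi)/\phi$, where $\phi\in\Ker\cL$ vanishes nowhere.

We need a third kind. A {\it sliding} is an invertible transformation that, up to gauge, is the identity outside a set of pairwise non-adjacent lines $n={\rm const}$ and has the form $\alpha+\beta T_1$ on these lines. The transformations obtained from this description by symmetries of the lattice are also called slidings. Geometrically, the vertices of some parameter lines of a quadrilateral net slide along the adjacent edges, and the faces remain planar.

\begin{theorem}\label{thuni}
Let $\cL$ be any hyperbolic operator. Every uniform transformation of $\cL$ is a product of gauge transformations, shifts, slidings, Laplace transformations and exactly $\dim\Phi$ elementary Darboux transformations. In particular, the first four kinds generate all invertible transformations.
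\end{theorem}

\begin{theorem}\label{thinf}
If the Laplace series of $\cL$ is infinite, then every nondegenerate transformation of $\cL$, uniform or not, is a product of nondegenerate transformations of order at most one.
\end{theorem}

\begin{theorem}\label{thprime}
For every $q\ge3$ there is a transformation of order $q$ that maps $\Ker\cL$ bijectively onto $\Ker\hat\cL$ and is not a product of transformations of order less than $q$, even if degenerate factors are allowed.
\end{theorem}

\section{Elementary Darboux--Laplace transformations}\label{sectelem}

\subsection{Operators and flags}

The following language is a linear algebra version of two known descriptions of hyperbolic operators: by curves with marked points~\cite{Kr}, and by multicomponent KP theory, where Laplace transformations shift the charges~\cite{DMMMS}.

A {\it flag} in a vector space $M$ is an increasing chain $(F_k)_{k\in\Z}$ of subspaces with $\dim F_{k+1}/F_k=1$ and $\bigcup F_k=M$. A {\it frame} $X=(M;F^1,\dots,F^4)$ is a space with four flags. For a quadruple $U=(U_1,\dots,U_4)$ of subspaces let $H^0(U)=\bigcap U_i$ and $H^1(U)$ be the kernel and the cokernel of the diagonal map $M\to\bigoplus M/U_i$. We call $U$ {\it acyclic} if both vanish. If $U_i\subset U_i'$ for all $i$, there is an exact sequence
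\begin{equation}\label{ex}
0\to H^0(U)\to H^0(U')\to\bigoplus U_i'/U_i\to H^1(U)\to H^1(U')\to0.
\end{equation}

Let $\eps_1,\dots,\eps_4$ be the standard basis of $\Z^4$. The {\it type} of $E\in\Z^4$ is $(\sigma,\tau)=(E_1+E_2,E_3+E_4)$, and $|E|=\sigma+\tau$. Vectors of types $(0,-1)$ and $(-1,0)$ are called {\it critical}. We write $X(E)$ for the quadruple $(F^i_{E_i})$, $H^j(X,E)$ for its two spaces, and $\chi(X,E)=\dim H^0-\dim H^1$. A frame is {\it hyperbolic} if $X(E)$ is acyclic for all critical $E$. By~(\ref{ex}), in this case $\chi(X,E)=|E|+1$, and $H^1(X,E)=0$ for $\sigma,\tau\ge0$.

For $d\in\Z^4$ let $X[d]$ be the frame with the renumbered flags $(F^i_{k+d_i})_k$. A {\it morphism} $f\colon\hat X\to X$ of {\it displacement} $d$ is a linear map with $f(\hat F^i_k)\subset F^i_{k+d_i}$ for all $i,k$.

Given $\cL$, let $M$ be the space with generators $e_{n,m}$ and relations
$$
e_{n+1,m+1}+a_{n,m}e_{n+1,m}+b_{n,m}e_{n,m+1}+c_{n,m}e_{n,m}=0.
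$$
Thus $\Ker\cL=M^*$. Let $F^1_k$, $F^2_k$, $F^3_k$, $F^4_k$ be spanned by the $e_{n,m}$ with $n\le k$, $n\ge-k$, $m\le k$, $m\ge-k$ respectively. A vector $E$ with $\sigma,\tau\ge0$ describes the rectangle $[-E_2,E_1]\times[-E_4,E_3]$, and $E(p)=(n,-n,m,-m)$ describes the point $p$.

\begin{lemma}\label{lemdict}
i) This is a hyperbolic frame. If $E$ describes a rectangle, then $H^0(X,E)$ is spanned by the $e_p$ with $p$ in this rectangle.

ii) Every hyperbolic frame comes from a hyperbolic operator, unique up to gauge.

iii) Transformations $\cL\mapsto\hat\cL$ correspond bijectively to morphisms $f\colon\hat X\to X$, and $\cD$ acts on solutions as $f^*$. A transformation is nondegenerate if and only if $f$ is injective. Its order is the least $|d|$ over displacements $d$ whose type is non-negative.
\end{lemma}
{\bf Proof}.

i) A solution can be prescribed arbitrarily on the cross formed by the two lattice lines through $p$. Its value at $p'$ is determined by the part of the cross in the rectangle with opposite vertices $p,p'$. So the vectors on the cross form a basis of $M$. If the rectangle $E$ contains $p$, each $F^i_{E_i}$ is spanned by the part of this basis lying in the corresponding half-plane. This gives the description of $H^0$ and shows that $H^1(X,E(p))=0$. Using the crosses through the neighbours of $p$, we see that $e_p$ is a basis of $F^i_k/F^i_{k-1}$ for $k=E(p)_i$. By~(\ref{ex}) the quadruples $X(E(p)-\eps_i)$ are acyclic, and every critical vector has this form.

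ii) Choose $e_p$ spanning the line $H^0(X,E(p))$. Since $E(p)-\eps_i$ is critical, $e_p\notin F^i_{k-1}$ for $k=E(p)_i$. Adding points one at a time, we see that the vectors on any cross are independent. In particular, any three of the four vectors of a unit square are independent. These four lie in a three-dimensional space $H^0$, so they satisfy one relation, and all its coefficients are nonzero. This defines $\cL$. By counting dimensions, a cross in a rectangle $E$ gives a basis of $H^0(X,E)$. These spaces exhaust $M$ and each $F^i_k$, so $X$ is the frame of $\cL$.

iii) The elimination in i) can be carried out inside a rectangle. Hence each relation between the vectors of a rectangle follows from the relations of its unit squares. Therefore a difference operator annihilates $\Ker\cL$ if and only if it has the form ${\cal A}\cL$. Here ${\cal A}$ is unique, as one sees from an extreme nonzero term at each point. So transformations are the same as maps $\Ker\cL\to\Ker\hat\cL$ given by difference operators. Such an operator defines the morphism $f(\hat e_p)=\sum\gamma_{ij}(p)e_{p+(i,j)}$. Conversely, a morphism of displacement $d$ sends $\hat e_p$ into $H^0(X,E(p)+d)$, and i) gives an operator with exponents in the rectangle $d$, provided the type of $d$ is non-negative. $\Box$

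\begin{lemma}\label{lemfin}
If $f\colon\hat X\to X$ is an injective morphism of hyperbolic frames of displacement $d$, then $M/f(\hat M)$ and all $F^i_{k+d_i}/f(\hat F^i_k)$ have dimension at most $|d|$.
\end{lemma}
{\bf Proof}.

For large $\sigma,\tau$ the space $f(H^0(\hat X,E))$ has codimension $|d|$ in $H^0(X,E+d)$. Let all coordinates of $E$, or all except $E_i=k$, tend to $+\infty$. $\Box$

\begin{lemma}\label{lemlap}
If $d$ has type $(0,0)$, the identity $X[d]\to X$ is a shift. The frame $X[\eps_1-\eps_3]$ is hyperbolic if and only if $I_1$ vanishes nowhere, and then $X[\eps_1-\eps_3]\to X$ is the Laplace transformation. The same holds for $\eps_3-\eps_1$ and $I_2$. Thus the Laplace series is infinite if and only if $X(E)$ is acyclic whenever $|E|=-1$.
\end{lemma}
{\bf Proof}.

The first claim is clear. The line $H^0(X,E(p)+\eps_1-\eps_3)$ is spanned by $v_{n,m}=e_{n+1,m}+b_{n,m-1}e_{n,m}$. The spaces $H^0$ of type $(1,-2)$ are $\langle v_{n,m}\rangle\cap\langle v_{n,m+1}\rangle$. Since $v_{n,m+1}=-a_{n,m}e_{n+1,m}-c_{n,m}e_{n,m}$, such a space is zero exactly when $I_1(n,m)\ne0$. The rest follows by symmetry and iteration. $\Box$

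\begin{remark}\label{remuni}\rm
For a nondegenerate transformation we identify $\hat M$ with a subspace of $M$, so that $\Phi=\hat M^\perp$ is finite-dimensional. Let $M(p,r)$ be the span of the $e_{p'}$ with $p'\in Q(p,r)$, and define $\hat M(p,R)$ likewise. By duality, uniformity means that
\begin{equation}\label{uni}
M(p,r)+\hat M=M,\qquad M(p,r+1)\cap\hat M\subset\hat M(p,R).
\end{equation}
For a single $p$ this is achieved by taking first $r$ and then $R$ large. Hence nondegenerate transformations with doubly periodic $\cL,\hat\cL,\cD$ are uniform. Invertible ones are uniform because $\psi$ is recovered from $\cD\psi$ by a difference operator.

The generic situation of~\cite{Sm1} is the one where all coefficients lie in a shift-invariant subfield of the ring of functions on $\Z^2$. Ranks of matrices formed from the coefficients near $p$ then do not depend on $p$, so nondegenerate transformations are uniform. If, moreover, the Laplace series is infinite, every $f\ne0$ is injective. Indeed, $\bigcap_kF^i_k=0$ by Lemma~\ref{lemlap}, so $f$ has a least displacement $d$. By independence of $p$, all the maps $\hat F^i_k/\hat F^i_{k-1}\to F^i_{k+d_i}/F^i_{k+d_i-1}$ are nonzero. Hence $\Ker f$ lies in every $\hat F^i_k$ and is zero.
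\end{remark}

\subsection{Generic flags}

The {\it window} $W_r(F,k)$ is the Grassmannian of subspaces $U$ with $F_{k-r}\subset U\subset F_{k+r}$ and $\dim U/F_{k-r}=r$. Flags $F,G$ are {\it close} if $G_k\in W_r(F,k)$ for some $r$ and all $k$. Frames on the same space are close if their corresponding flags are. Closeness is an equivalence relation and preserves $\chi$.

A {\it tower} is a sequence of choices. Each choice is either a vector in a fixed finite-dimensional space, or a subspace of given relative dimension between two fixed or previously chosen subspaces with finite-dimensional quotient. The first $j$ choices form an irreducible variety. A {\it condition} is a Zariski open subset of one of these varieties.

\begin{lemma}\label{lemgen}
Countably many non-empty conditions on a tower can be satisfied simultaneously.
\end{lemma}
{\bf Proof}.

The projections between the varieties are locally trivial, hence open. A Grassmannian or an affine space over $\mathbb R$ or $\mathbb C$ is not a countable union of proper subvarieties. So each successive choice can be made inside the projections of all the conditions. $\Box$

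Such a sequence of choices will be called {\it generic}. Our conditions will be the acyclicity of quadruples with $\chi=0$. By~(\ref{ex}), applied to a smaller fixed quadruple with $H^0=0$, each of them is the non-vanishing of a determinant. Thus we only have to satisfy them one at a time, and each involves only one term of each flag.

\begin{lemma}\label{lemtower}
For any flag $F$ and any $r\ge1$ there is a tower of flags $Y$ close to $F$ that covers the $r$-windows: each $U\in W_r(F,k)$ equals $Y_k$ for some member $Y$.
\end{lemma}
{\bf Proof}.

Choose a flag $Y'$ that agrees with $F$ for $k\in4r\Z$, and then a flag $Y$ that agrees with $Y'$ for $k\in2r+4r\Z$. If $k$ is within $r$ of $4r\Z$, take $Y'=F$ and $Y_k=U$. Otherwise take $Y'_k=U$ and $Y=Y'$. $\Box$

We also use Rado's theorem~\cite{Ra}: subspaces $W_1,\dots,W_s$ of a vector space contain independent vectors $w_j\in W_j$ if and only if $\dim\sum_{j\in J}W_j\ge|J|$ for every $J$. Repeating the subspaces gives the following form.

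\begin{lemma}\label{lemrado}
Let $\theta_i\colon V_i\to V$ be linear maps and let $k_i\ge0$ satisfy $\sum k_i=\dim V$. Subspaces of the $V_i$ of dimensions $k_i$ whose direct sum maps isomorphically onto $V$ exist if and only if $\sum_{i\in J}k_i\le\dim\sum_{i\in J}\theta_i(V_i)$ for every $J$.
\end{lemma}

\subsection{Slidings}

Suppose two hyperbolic frames differ only in the flag $F^i$, and only at pairwise non-adjacent indices. The identity map between them has displacement $\eps_i$ in both directions, and the vectors $e_p$ change only on the corresponding lattice lines. So it is a sliding. For example, let $\phi$ be a generic solution vanishing for $n<0$, and replace $F^1_0$ by $F^1_1\cap\Ker\phi$. The new frame is hyperbolic by Lemma~\ref{lemgen}, and
\begin{equation}\label{slide}
(\cD\psi)_{0,m}=\phi_{1,m}\psi_{0,m}-\phi_{0,m}\psi_{1,m},\qquad(\cD\psi)_{n,m}=\psi_{n,m}\quad(n\ne0).
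\end{equation}
Slidings resemble the geometric $R$-matrix transformations of periodic dimer models, which exchange two neighbouring parallel zig-zag paths~\cite{GR}.

\begin{remark}\rm
Neither slidings nor shifts can be omitted from Theorem~\ref{thuni}, for any $\cL$. A product of nondegenerate transformations that contains an elementary Darboux transformation is not injective on solutions. Gauge transformations, shifts and Laplace transformations only renumber the flags, so they do not generate~(\ref{slide}). Gauge transformations, slidings and Laplace transformations keep $F^2$ in its closeness class, so they do not generate $T_1$.
\end{remark}

The next lemma is an analogue of Strang's factorization of banded matrices with banded inverses~\cite{St}, and the use of staggered blocks comes from there. The additional difficulty is that all intermediate frames must be hyperbolic.

\begin{lemma}\label{lemslide}
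The identity map between close hyperbolic frames is a product of slidings.
\end{lemma}
{\bf Proof}.

Denote the flags of the two frames by $F^i$ and $G^i$. We omit $i$, since all four pairs are treated in the same way.

First suppose that $F_k=G_k$ on an arithmetic progression with difference $N\ge2$. The quotients of consecutive common terms are $N$-dimensional blocks. Choose a third flag $Z$ through the common terms that is transversal to $F$ and $G$ in each block. Numbering the terms within a block from $0$ to $N$, put $\ell_j=F_j\cap Z_{N+1-j}$. The ordered lists of lines $(\ell_1,\dots,\ell_N)$ and $(\ell_N,\dots,\ell_1)$ define $F$ and $Z$. Write the reversal as a product of adjacent transpositions, and perform each of them in all blocks at once. Doing this for the four flags in turn gives a finite chain of frames in which neighbours differ in one flag at non-adjacent indices.

For generic $Z$ all these frames are hyperbolic. Indeed, the $k$-th term of an intermediate flag in a block is spanned by $y_{j_1},\dots,y_{j_k}$, where $j_1<\dots<j_k$ and $y_j$ spans $\ell_j$. As $Z$ varies, the $y_j$ range over a dense open subset of $\prod F_j$. The determinant that expresses acyclicity at a critical $E$ is a polynomial in these vectors. Since $j_s\ge s$, we may substitute $y_{j_s}\in F_s\setminus F_{s-1}$. The span then becomes $F_k$, so the polynomial is nonzero. By Lemma~\ref{lemgen}, a generic $Z$ is joined by slidings to $F$ and, in the same way, to $G$.

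In the general case let $G_k\in W_r(F,k)$ for all $k$. For each odd multiple $k$ of $r$ choose $Y_k\in W_r(F,k)$ with
$$
F_{k-r}+G_{k-r}\subset Y_k\subset F_{k+r}\cap G_{k+r}.
$$
Both $F_k$ and $G_k$ are allowed choices. Next choose flags $F'$ and $G'$ through all the $Y_k$ that agree on $2r\Z$ with $F$ and $G$ respectively. This tower has a member with $F'=F$ and a member with $G'=G$. So for a generic member both new frames are hyperbolic. It remains to apply the first part to the pairs $(F,F')$, $(F',G')$ and $(G',G)$. $\Box$

\section{Factorization of Darboux--Laplace transformations}

\subsection{Arbitrary Laplace invariants}\label{sectuni}

{\bf Proof of Theorem~\ref{thuni}}.

We have $\hat M\subset M$ of codimension $\kappa=\dim\Phi$. By~(\ref{uni}), $F^i_k+\hat M=M$ for all $i,k$, so the $G^i_k=F^i_k\cap\hat M$ form flags in $\hat M$. For adjacent points $p,p'$ relations~(\ref{uni}) give $M(p',r)\subset M(p,r)+\hat M(p,R)$. Moving along paths in the half-plane $n\le k$ to the point $p=(k,0)$, we obtain $F^1_k\subset M(p,r)+\hat F^1_{k+R}$. One more application of~(\ref{uni}) gives $G^1_k\subset\hat F^1_{k+R}$, and the same holds for the other flags. The opposite inclusions hold, up to renumbering, because $f$ is a morphism. Hence there are $d\in\Z^4$ and $r_0$ with $\hat F^i_k\in W_{r_0}(G^i,k+d_i)$. The subspace
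$$
\tilde F^i_{k+d_i}=\hat F^i_k+F^i_{k+d_i-r_0}
$$
lies in $W_{r_0}(F^i,k+d_i)$ and meets $\hat M$ in $\hat F^i_k$.

Let $(A,B)$ be the type of $d$. Comparing $\chi$ gives $A+B=\kappa$. Join $(0,0,0)$ to $(A,B,\kappa)$ by a path of triples $(A',B',t)$ that is monotone in each coordinate and has steps $(1,0,1)$, $(0,1,1)$ or $\pm(1,-1,0)$. If $A,B\ge0$, the first two steps suffice. If $B<0$, take $-B$ steps $(1,-1,0)$ and $\kappa$ steps $(1,0,1)$. The case $A<0$ is symmetric.

From now on put $r=r_0+|A|+|B|+1$. Choose flags $Y^i$ from the towers that cover the $r$-windows of $F^i$, and choose a chain of hyperplanes $M=M_0\supset\dots\supset M_\kappa=\hat M$. Let $X_t$ be the frame $(M_t;Y^i\cap M_t)$. We claim that for a generic choice the frames $X_t[A'\eps_1+B'\eps_3]$ along the path are all hyperbolic.

Fix a point of the path and a critical $E^0$, and put
$$
E=E^0+A'\eps_1+B'\eps_3,\qquad E^1=E^0+A\eps_1+B\eps_3.
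$$
It suffices to find $U_i\in W_r(F^i,E_i)$ and $M'\supset\hat M$ of codimension $t$ in $M$ such that
\begin{equation}\label{bij}
M'\to\bigoplus M/U_i\quad\hbox{is bijective}.
\end{equation}
Since $X$ and $\hat X$ are hyperbolic, (\ref{bij}) holds for the data $(M;F^i_{E^0_i})$ and for the data $(\hat M;\tilde F^i_{E^1_i})$. The vectors $E^0,E,E^1$ have the same second and fourth coordinates, and windows are irreducible. So we can choose $U_2,U_4$ in their windows that may be substituted into both sets of data without violating~(\ref{bij}). The map
$$
\hat M\to M/F^1_{E_1-r}\oplus M/U_2\oplus M/F^3_{E_3-r}\oplus M/U_4
$$
is then injective. Its cokernel $V$ receives natural maps from the three spaces
$$
M/\hat M,\qquad F^1_{E_1+r}/F^1_{E_1-r},\qquad F^3_{E_3+r}/F^3_{E_3-r}.
$$
Property~(\ref{bij}) says that the direct sum of the subspaces defined by $M',U_1,U_3$ maps isomorphically onto $V$. Our two sets of data provide such subspaces with the dimensions
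$$
(\kappa,\ r-A',\ r-B')\quad\hbox{and}\quad(0,\ r+A-A',\ r+B-B').
$$
For three spaces and a fixed sum of dimensions, the inequalities of Lemma~\ref{lemrado} are just an upper and a lower bound on each dimension separately. The required triple $(\kappa-t,r,r)$ has the same sum and, by monotonicity of the path, lies coordinatewise between the two above. This proves the claim.

A step $\pm(1,-1,0)$ is a Laplace transformation by Lemma~\ref{lemlap}. A step $(1,0,1)$ is the inclusion of a hyperplane $\Ker\phi$, with displacement $\eps_1$. Here $\phi(e_p)\ne0$ for all $p$, since otherwise $e_p$ would lie in the space $H^0$ of the smaller frame at the critical vector $E(p)-\eps_1$. The corresponding operator $\alpha T_1+\beta$ kills $\phi$ and is nonzero at every point, so up to gauge it is $T_1-(T_1\phi)/\phi$. The step $(0,1,1)$ is similar. Finally, $X_0$ is close to $X$, and the last frame of the path differs by a shift from $X_\kappa[d]$, which is close to $\hat X$. Lemma~\ref{lemslide} completes the proof. $\Box$

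\begin{remark}\rm
In the generic situation of Remark~\ref{remuni} we have $\hat F^i_k=G^i_{k+d_i}$. If the Laplace series is infinite, we may first apply Laplace transformations to make $A,B\ge0$. Then $H^1(X,E)=0$ and $H^0(X,E)\cap\hat M=0$ along the path, so one can take $Y^i=F^i$ and no slidings occur. This recovers the discrete theorem of~\cite{Sm1}, with shifts added to the list of factors.
\end{remark}

\subsection{Infinite Laplace series}\label{sectinf}

Without uniformity the flags $\hat F^i$ need not be close to renumberings of $F^i\cap\hat M$. We first join $X$ to $\hat X$ through frames that may fail to be hyperbolic, and then perturb these frames.

Call a frame $X'$ {\it admissible} if for some $C\ge0$
\begin{equation}\label{adm}
\dim H^0(X',E)\le\max(0,|E|+C)\ \hbox{ for all }E,\qquad H^1(X',E)=0\ \hbox{ for }\sigma,\tau\ge C.
\end{equation}
Renumbering preserves admissibility. Call $X'$ {\it normalized} if $\chi(X',E)=|E|+1$.

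\begin{lemma}\label{lemadm}
Let $X'$ be admissible and normalized, with flags $A^i$, and let $r>C$. For every critical $E$ and every $j$, the quadruple $X'(E)$ becomes acyclic after its three terms with $i\ne j$ are replaced by suitable $U_i\in W_r(A^i,E_i)$.
\end{lemma}
{\bf Proof}.

Put $E^-=E-r\sum_{i\ne j}\eps_i$. Then $H^0(X',E^-)=0$, and $V=H^1(X',E^-)$ has dimension $3r$. Apply Lemma~\ref{lemrado} to $V_i=A^i_{E_i+r}/A^i_{E_i-r}$ with $k_i=r$. By~(\ref{ex}), the kernel and the cokernel of $\bigoplus_{i\in J}V_i\to V$ are $H^0$ and $H^1$ at $E^-+2r\sum_{i\in J}\eps_i$. By~(\ref{adm}), the kernel is zero for $|J|=1$ and has dimension at most $2r$ for $|J|=2$, while the cokernel is zero for $|J|=3$. In each case the image has dimension at least $r|J|$. $\Box$

{\bf Proof of Theorem~\ref{thinf}}.

{\it Steps of the first kind}. For a flag $A$ and a hyperplane $M'$ put $A^\flat_k=A_{k-1}$ if $A_k\subset M'$, and $A^\flat_k=A_k\cap M'$ otherwise. This is a flag in $M'$, and $\dim A_k/A^\flat_k=1$. A step of the first kind passes to a hyperplane and applies this operation to all four flags. It lowers $\chi$ by one: shrinking the four subspaces contributes $-4$, and shrinking the ambient space contributes $+3$.

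Let $\Phi_i\subset\Phi$ consist of the functionals that vanish on some term of $F^i$. Choose hyperplanes $M=M_0\supset\dots\supset M_\kappa=\hat M$ so that one of the spaces $M_t^\perp$ equals $\Phi_1+\Phi_2$. Steps of the first kind produce frames on $M_t$ whose flags satisfy
$$
F^i_{k-\kappa}\cap M_t\subset A^i_k\subset F^i_k.
$$
We check that these frames are admissible. The bound on $H^0$ follows from Lemma~\ref{lemlap}, which gives $\dim H^0(X,E)=\max(0,|E|+1)$.

A functional on $H^1$ is a quadruple of functionals $\phi_i$ on $M_t$ with $\phi_i(A^i_{E_i})=0$ and $\sum\phi_i=0$. Let $\sigma,\tau$ be large. Since $\hat X$ is hyperbolic, all $\phi_i$ vanish on $\hat M$. Extend $\phi_i$ to $M$ so that it vanishes on $F^i_{E_i-\kappa}$; then $\phi_i\in\Phi_i$. Since $\dim\Phi<\infty$, no nonzero element of $\Phi$ vanishes on a sufficiently high term of a flag. So one of $\phi_1,\phi_2$ and one of $\phi_3,\phi_4$ are zero. The remaining two satisfy $\phi_i+\phi_j\in M_t^\perp$, where $i\le2<j$.

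If $M_t^\perp\supset\Phi_1+\Phi_2$, both of them vanish on $M_t$. Otherwise $M_t^\perp\subset\Phi_1+\Phi_2$, so $\phi_j\in\Phi_1+\Phi_2$. But the sum $\Phi_1+\Phi_2+\Phi_j$ is direct. Indeed, a relation would give a nonzero functional on $H^1(X,E')$, where the unused coordinate of $E'$ is arbitrarily large, contrary to Lemma~\ref{lemlap}. So $\phi_j=0$, and again both functionals vanish on $M_t$. This proves~(\ref{adm}).

{\it Steps of the second kind}. Such a step keeps the space and replaces one flag $A$ by a flag $A'$ with $A'_k\subset A_k$ of codimension one. It also lowers $\chi$ by one. By Lemma~\ref{lemfin}, each flag $A$ that we have obtained on $\hat M$ contains a renumbering $B$ of the corresponding flag of $\hat X$, with finite codimension independent of $k$.

If this codimension is positive, there is a flag $B'$ with $B_k\subset B'_k\subset A_k$ and $\dim B'_k/B_k=1$. To construct it, start with any $B'_0$. Going up, choose $B'_{k+1}\supset B'_k+B_{k+1}$; the latter space has dimension at most one over $B_{k+1}$. Going down, choose $B'_k\subset B'_{k+1}\cap A_k$; the latter space has dimension at least one over $B_k$. By induction we can pass from $A$ to $B$ by steps of the second kind. All frames that arise are admissible, since their flags lie in those of $X$ and contain renumbered flags of $\hat X$.

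We have obtained a chain of admissible frames from $X$ to a renumbering of $\hat X$. Renumber its members, starting from the end, so that the last one is $\hat X$ and each inclusion has displacement $\eps_j$. Here $j=1$ for a step of the first kind, and $j$ is the number of the changed flag for a step of the second kind. All members are now normalized. The first is $X[d]$ with $|d|=0$, so it is hyperbolic and is joined to $X$ by Laplace transformations and a shift.

By Lemma~\ref{lemslide}, it is now enough to replace the two frames of each single step by close hyperbolic frames in such a way that the inclusion still has displacement $\eps_j$. Take $r$ large enough for Lemma~\ref{lemadm} to apply to both frames.

{\it Perturbation}. For a step of the second kind, replace the three common flags by generic members of the towers of Lemma~\ref{lemtower}. Both frames become hyperbolic by Lemmas~\ref{lemadm} and~\ref{lemgen}.

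For a step of the first kind the same argument works once we have, for each flag $A$, a tower of pairs $Y'_k\subset Y_k$ that covers the $r$-windows of both $A^\flat$ and $A$, and whose generic members are flags close to these two. If no term of $A$ lies in the hyperplane $M'$, take $Y$ from Lemma~\ref{lemtower} and put $Y'=Y\cap M'$. A subspace $U\in W_r(A^\flat,k)$ is obtained from $Y_k=U+A_{k-r}$.

Otherwise let $A_{k_0}$ be the last term lying in $M'$. Take $Y'$ from the tower that covers the $(r+1)$-windows of $A^\flat$, choose a vector $v\in A_{k_0+2r}$, and put
$$
Y_k=Y'_{k+1}\quad(k\le k_0-r),\qquad Y_k=Y'_k+\langle v\rangle\quad(k>k_0-r).
$$
For $v\notin M'$ this is a flag close to $A$. For $k\le k_0-r$ we have $W_r(A,k)=W_r(A^\flat,k+1)$, so these windows are covered. Let $k>k_0-r$ and $U\in W_r(A,k)$. Choose a hyperplane $U_0\subset U$ with $A^\flat_{k-r}\subset U_0\subset M'$. Then $U_0\in W_{r+1}(A^\flat,k)$. Moreover, $U=U_0+\langle v\rangle$ for some $v\in A_{k_0+2r}$, because either $U\subset A_{k_0+2r}$ or $U\supset A_{k_0+1}$. So these windows are covered as well. $\Box$

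\subsection{Non-factorizable transformations}\label{sectprime}

The transformation constructed here is locally a Casorati determinant of $q$ solutions. Each time $n$ enters a new strip, the oldest solution is dropped and a new one is added. We shall see that, far to the right, every partial product of a factorization uses either all $q$ solutions or none of them.

Put $N=q-1\ge2$. Choose integers $n_j$, $j\in\Z$, such that the gaps $n_{j+1}-n_j$ are at least $2N+2$ and tend to infinity as $j\to+\infty$. Put $n_j^*=n_j-N-1$ and
$$
\cL=(T_2-x_n)(T_1-1),\qquad x_n=\begin{cases}2,&n=n^*_j\hbox{ for some }j,\\1&\hbox{otherwise.}\end{cases}
$$
For $t\in\Z$ define a solution $\phi^t$ by
$$
\phi^t_{n,m}=\sum_{l<n}u^t_l\,x_l^m.
$$
Here $u^t_{n_t}=1$, and $u^t_l=0$ for all other $l<n_{t+1}$. For $l\ge n_{t+1}$ we put $u^t_l=\delta_{j,t+N}$ if $l=n_j^*$. All remaining $u^t_l$ are real numbers that are algebraically independent over $\mathbb Q$; we call them {\it variables}. Thus $\phi^t_{n,m}=\alpha^t_n+\beta^t_n2^m$, where $\beta^t_n=1$ for $n>n^*_{t+N}$ and $\beta^t_n=0$ otherwise. Also $\phi^t=1$ for $n_t<n\le n_{t+1}$.

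Let $X=(M;F^i)$ be the frame of $\cL$, and put
$$
\Lambda_j=\langle\phi^{j-N},\dots,\phi^j\rangle,\qquad S_k=F^1_k\cap\Lambda_j^\perp\quad\hbox{for }n_j<k\le n_{j+1}.
$$
The functional $\phi^t$ vanishes on $F^1_{n_t}$ but not on $F^1_{n_t+1}$. It follows that $\dim F^1_k/S_k=N+1$ and that $S$ is a flag in $M$.

\begin{lemma}\label{lemex}
The frame $\hat X=(M;S,F^2,F^3,F^4)[N\eps_1+\eps_3]$ is hyperbolic.
\end{lemma}
{\bf Proof}.

We have $\chi(\hat X,E)=|E|+1$, so only the vanishing of $H^0$ has to be checked. Let $n_j<n\le n_{j+1}$. We need $\phi^{j-N},\dots,\phi^j$ to be independent on each rectangle of type $(N,0)$ or $(N-1,1)$ with right edge $n$. Denote its left edge by $n'$, and regard $\alpha,\beta,u$ as columns indexed by $t=j-N,\dots,j$. Up to nonzero factors, the two determinants are
$$
\det(\alpha_{n'}+2^m\beta_{n'},u_{n'},\dots,u_{n-1}),\qquad\det(\alpha_{n'},\beta_{n'},u_{n'},\dots,u_{n-1}).
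$$
It suffices to show that they are nonzero as polynomials in the variables. Note that $n'>n_j^*$, so $\beta^{j-N}_{n'}=1$.

Let $n'>n_j$. Then row $j$ is $(1,0,\dots,0)$. The columns of the complementary minor consist of distinct variables, with at most two exceptions: $\beta_{n'}$, and $u_{n^*_{j+1}}$, which is the unit vector of row $j-N+1$. These two constant columns are independent, so the minor is nonzero.

Let $n'\le n_j$. Then no $n^*_i$ lies in $[n',n-1]$. The only nonzero entry of row $j$ is $1$, in the column $u_{n_j}$. Set the variables of row $j-1$ equal to zero; this row becomes $(1,0,\dots,0)$. The remaining minor consists of distinct variables, except possibly for the nonzero constant column $\beta_{n'}$. So it is nonzero. $\Box$

{\bf Proof of Theorem~\ref{thprime}}.

The identity map $\hat X\to X$ has displacement $N\eps_1+\eps_3$. It defines a transformation of order at most $q$ that is bijective on solutions. Consider any factorization
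$$
\hat X=X_s\to X_{s-1}\to\dots\to X_0=X
$$
through hyperbolic frames. We show that some factor has order at least $q$. For $s=1$ this also shows that the order is exactly $q$.

{\it Reduction to subspaces of $M$}. Fix a member $X_l=(M';A^i)$, with the maps $h\colon M\to M'$ and $g\colon M'\to M$, $gh={\rm id}$. Put $G^i_k=g(A^i_k)$. For some $w\ge1$,
\begin{equation}\label{sand}
S_{k-w}\subset G^1_k\subset F^1_{k+w},\qquad F^i_{k-w}\subset G^i_k\subset F^i_{k+w}\quad(i=2,3,4).
\end{equation}
We have $M'=h(M)\oplus K$, where $K=\Ker g$ is finite-dimensional by Lemma~\ref{lemfin}. Call an index $k$ {\it far} if $k\gg0$ for $i=1,3$, and if $k\ll0$ for $i=2,4$. For far $k$ the space $K\cap A^i_k$ does not depend on $k$, and
$$
A^i_k=h(G^i_k)\oplus(K\cap A^i_k).
$$
For $i=1,3$ this holds because $K\subset A^i_k$. For $i=2,4$ and $y\in A^i_k$, the vector $y-hg(y)$ lies in $K\cap A^i_{k+{\rm const}}=K\cap A^i_k$.

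It follows that the quadruple $(G^i_{E_i})$ is acyclic for every critical $E$ with far coordinates. It also follows that the numbers
$$
\delta_i=w-\dim F^i_{k+w}/G^i_k
$$
do not depend on the far index $k$. Comparing $\chi$ gives $\sum\delta_i=0$. Put $\mu=\delta_3+\delta_4$.

{\it Two constraints}. Let $j$ be large. In the strip $n_j<n\le n^*_{j+1}$ the operator is $(T_2-1)(T_1-1)$. So there $\xi_n=e_{n+1,m}-e_{n,m}$ does not depend on $m$, and $\eta_m=e_{n,m+1}-e_{n,m}$ does not depend on $n$. In this strip $\phi^j$ kills all $\xi_n$, and $\phi^{j-N+1},\dots,\phi^j$ kill all $\eta_m$. Call $k$ an {\it inner} index of strip $j$ if $n_j+4w<k<n^*_{j+1}-4w$. For such $k$ put
$$
\Psi(k)=\{\phi\in\Lambda_j:\ \phi(G^1_k)=0\}.
$$

(a) {\it If $\phi^j\in\Psi(k)$, then $\mu\ge1$}. The vectors $\xi_{k-w},\dots,\xi_{k+w-1}$ span a $2w$-dimensional space. It lies in all terms of $G^3$ and $G^4$, in $F^1_{k+w}\cap\Ker\phi^j$ and in $F^2_{-k+w}$. The last two spaces contain $G^1_k$ and $G^2_{-k}$ with codimensions $w-\delta_1-1$ and $w-\delta_2$. So $H^0$ at $(k,-k,m,-m-1)$ has dimension at least $1+\delta_1+\delta_2=1-\mu$. For large $m$ this space is zero.

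(b) {\it If $\Psi(k)\subset\langle\phi^{j-N+1},\dots,\phi^j\rangle$, then $\mu\le0$}. Put $k'=k+2w$. By~(\ref{sand}),
$$
G^1_{k'}\supset S_{k+w}+G^1_k=F^1_{k+w}\cap\Psi(k)^\perp.
$$
Hence all $\eta_m$ lie in $G^1_{k'}$, and by~(\ref{sand}) they also lie in $G^2_{-k'-1}$. The vectors $\eta_{m-w},\dots,\eta_{m+w-1}$ span a $2w$-dimensional subspace of $F^3_{m+w}\cap F^4_{-m+w}$. Counting codimensions as in (a), we find that $H^0$ at $(k',-k'-1,m,-m)$ has dimension at least $\mu$. For large $m$ this space is zero.

{\it All or none}. Let $k$ and $k'$ be inner indices of strips $j<j'$. The functionals $\phi^t$ with $t>j$ vanish on $G^1_k$, and $G^1_k\subset G^1_{k'}$. So deleting the terms with $t>j$ from an element $\sum c_t\phi^t$ of $\Psi(k')$ gives an element of $\Psi(k)$.

Suppose $\mu\ge1$. Let $j-N\le t\le j$. By (b), applied in strip $t+N$, there is an element of $\Psi$ whose lowest term is $\phi^t$. The truncations of these $N+1$ elements are independent, so $\Psi(k)=\Lambda_j$.

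Suppose $\mu\le0$. If $\Psi(k)$ had an element with lowest term $\phi^t$, its truncation in strip $t$ would be $\phi^t$, contrary to (a). So $\Psi(k)=0$ for all large $j$.

{\it Conclusion}. We have $\mu=0$ for $X_0$ and $\mu=1$ for $X_s$. Choose $l$ such that $\mu\le0$ for $X_l$ and $\mu\ge1$ for $X_{l+1}$. Denote the subspaces of $M$ attached to these two frames by $G^i_k$ and $\bar G^i_k$. Let $d$ be any displacement of $X_{l+1}\to X_l$. Then $\bar G^i_k\subset G^i_{k+d_i}$. For far indices the four codimensions add up to $|d|$, because $\sum\delta_i=0$ for both frames.

Take $k$ in the middle of strip $j$, with $j$ large. All of $\Lambda_j$ vanishes on $\bar G^1_k$, whereas no nonzero element of $\Lambda_j$ vanishes on $G^1_{k+d_1}$. So the first codimension alone is at least $\dim\Lambda_j=q$. Hence $|d|\ge q$, and by Lemma~\ref{lemdict} this factor has order at least $q$. $\Box$

\end{document}
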